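\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Kp}{K^{\mathrm{perf}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\mono}{\rightarrowtail}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
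\makeatother
\numberwithin{equation}{section}

\title[Uniqueness of Exterior Power Operations]{Uniqueness of Exterior Power Operations on Higher \texorpdfstring{$K$}{K}-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"ock and Zanchetta proved, under two hypotheses, that the combinatorial and the homotopical exterior power operations on higher $K$-groups agree. We remove both hypotheses and show that such agreements are forced by naturality. For vector bundles on quasi-compact stacks, every natural operation on $K_0$ lifts to the $K$-theory space, uniquely up to homotopy, and we list all these operations. For perfect complexes, every natural operation on $K_0$ lifts, and the induced maps on higher $K$-groups are unique. It follows that Grayson's operations are compatible with those of Barwick, Glasman, Mathew and Nikolaus on every quasi-compact stack, and that the $\lambda$-ring axioms hold there. The main tool is a description of $K$-theory as a localisation at the map $[\mathbb{A}^1/\Gm]\to B\Gm$.
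\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}
Exterior powers can be made to act on higher $K$-groups in several ways. Grayson \cite{Gr89} gave a homotopical construction which applies to any \emph{assembly of power operations}, an axiomatic version of exterior powers on exact categories. Harris, K\"ock and Taelman \cite{HKT} gave a combinatorial construction using binary complexes. Barwick, Glasman, Mathew and Nikolaus \cite{BGMN} obtained operations for perfect complexes from polynomial functors of stable $\infty$-categories.

The main theorem of K\"ock and Zanchetta \cite[Section~3]{KZ} identifies the first two constructions under two hypotheses: the exact categories are idempotent complete, and the power operations preserve quasi-isomorphisms of iterated complexes. The third construction is compared with the others only for divisorial schemes of finite type over a regular base \cite[Section~4]{KZ}. That comparison rests on the theorem of Riou \cite{Ri} and Zanchetta \cite{Za} that operations on the $K$-theory of such schemes are determined by $K_0$, a theorem which does not cover equivariant $K$-theory or stacks.

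\subsection*{Main results}
We first prove the main theorem of \cite{KZ} for every assembly, with neither hypothesis (Theorem~\ref{thm:main}). The proof uses little more than naturality. It also shows that any two natural operations on the $K$-theory spaces of assemblies which agree on $K_0$ agree on all $K$-groups (Proposition~\ref{prop:natural}).

We then extend the theorem of Riou and Zanchetta to stacks. Let $K$ and $\Kp$ be the $K$-theory spaces of vector bundles and of perfect complexes, viewed as presheaves on quasi-compact stacks. No regularity, finite type condition or resolution property is imposed. Theorem~\ref{thm:vect} states that
\[\pi_r\Map(K^m,F)\longrightarrow \Nat(K_0^m,\pi_rF)\]
is bijective for $F=K$ and $F=\Kp$ and for all $m\ge1$, $r\ge0$. It also describes these groups explicitly by supersymmetric Laurent polynomials. For perfect complexes, Theorem~\ref{thm:localisation} shows that \emph{every} natural way of assigning a point of $\Kp$ to a perfect complex extends uniquely to a map $\Kp\to\Kp$, without any polynomiality assumption. Theorem~\ref{thm:perf} deduces that each operation on $\Kp_0$ lifts to $\Kp$ and that all lifts act in the same way on higher $K$-groups. One point is left open: we do not know whether two such lifts to $\Kp$ are always homotopic. We do prove this for lifts that are defined, and agree on $\Kp_0$, on all stacks, quasi-compact or not.

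As applications, $K$ and $\Kp$ are $\lambda$-rings up to natural homotopy (Theorem~\ref{thm:lambda}), and the three constructions above agree on every quasi-compact stack (Corollary~\ref{cor:comparison}).

\subsection*{Related results}
The $\lambda$-ring axioms for the higher $K$-groups of vector bundles are proved in \cite{HKT} for schemes and in \cite[Theorem~5.1]{KZ} equivariantly. For perfect complexes, Joshua and Pelaez \cite{JP} construct operations for smooth algebraic stacks and prove the axioms assuming the resolution property. K\"ock and Turner \cite{KT} treat relative $K$-groups of schemes, which we do not discuss.

Several ideas below come from elsewhere. Homotopies parametrised by $[\mathbb{A}^1/\Gm]$ are the weighted $\mathbb{A}^1$-homotopies of Annala, Hoyois and Iwasa \cite[Section~4]{AHI}. Theorem~\ref{thm:localisation} is modelled on Blanc's theorem \cite{Bl} that the topological realisation of the stack of perfect modules is semi-topological $K$-theory, which he proves with $\mathbb{A}^1$-homotopies. Binary complexes are treated as a fibre product by Kasprowski and Winges \cite{KW}. The description of Dold--Puppe complexes by cross effects goes back to \cite{DP}, see also \cite{SK}.

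\subsection*{Overview}
Section~\ref{sec:complexes} extends an arbitrary assembly to binary acyclic complexes, and Section~\ref{sec:comparison} proves the comparison theorem. Section~\ref{sec:localisation} describes the $K$-theory of stacks as a localisation. Section~\ref{sec:operations} uses this to determine the operations on $K$ and $\Kp$, and Section~\ref{sec:lambda} contains the applications. Appendix~\ref{app} proves the vanishing statement about symmetric Laurent polynomials that is needed in Section~\ref{sec:operations}.

\section{Power Operations on Complexes}\label{sec:complexes}

In this section we show that every assembly of power operations induces one on binary acyclic complexes.

An \emph{assembly} $\cM$ consists of exact categories $\cM_n$, $n\ge0$, associative bi-exact functors $\otimes\colon\cM_n\times\cM_p\to\cM_{n+p}$, and functors sending a chain of admissible monomorphisms $V_1\mono\dots\mono V_k$ in $\cM_n$ to an object $V_1\wedge\dots\wedge V_k$ of $\cM_{nk}$. These come with natural maps satisfying the axioms (E1)--(E5) of \cite[Section~7]{Gr89}, see also \cite[Definition~1.1]{KZ}. The only axiom we use directly is (E5). For a chain
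\[U_1\mono\dots\mono U_i\mono W'\mono W\mono X_1\mono\dots\mono X_j,\]
it provides a natural exact sequence
\begin{multline}\label{eq:E5}
0\to U_1\wedge\dots\wedge U_i\wedge W'\wedge X_1\wedge\dots\wedge X_j\to U_1\wedge\dots\wedge U_i\wedge W\wedge X_1\wedge\dots\wedge X_j\\
\to (U_1\wedge\dots\wedge U_i)\otimes\Big(\frac{W}{W'}\wedge\frac{X_1}{W'}\wedge\dots\wedge\frac{X_j}{W'}\Big)\to0,
\end{multline}
where the first tensor factor is omitted if $i=0$.

A \emph{morphism} of assemblies is a family of exact functors commuting strictly with all the structure. For a small category $I$, the diagram categories $\Fun(I,\cM_n)$ form an assembly with the objectwise structure. Full subcategories of an assembly that are closed under extensions and under the operations form an assembly again.

Write $\Lambda^kV=V\wedge\dots\wedge V$. A \emph{monomial} of degree $k$ is a functor
\[P(A_1,\dots,A_l)=\Lambda^{a_1}A_1\otimes\dots\otimes\Lambda^{a_l}A_l,\qquad a_j\ge1,\quad \textstyle\sum a_j=k.\]
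By \eqref{eq:E5} we have $\Lambda^k0=0$, so a monomial vanishes if one of its arguments does.

\begin{lem}\label{lem:filtration}
Let $0=V^0\mono V^1\mono\dots\mono V^l$ be a flag in $\cM_n$ and let $1\le j_1\le\dots\le j_k\le l$. Then $V^{j_1}\wedge\dots\wedge V^{j_k}$ has a finite admissible filtration, functorial in the flag, whose quotients are monomials of degree $k$ in some of the objects $V^j/V^{j-1}$.
\end{lem}

\begin{proof}
Let $i$ be the number of indices equal to $1$. If $i=k$ there is nothing to prove. Otherwise apply \eqref{eq:E5} with $U_1=\dots=U_i=W'=V^1$ and $W=V^{j_{i+1}}$. The subobject is of the same kind, with $i+1$ entries $V^1$. The quotient is $\Lambda^iV^1$ tensored with an object formed from the shorter flag $V^\bullet/V^1$. We conclude by induction on $l$ and descending induction on $i$.
\end{proof}

Let $\cN^\natural$ denote the idempotent completion of an exact category $\cN$. The inclusion $\cN\subseteq\cN^\natural$ preserves and reflects exactness, its essential image is closed under extensions, and it induces isomorphisms on $K_r$ for $r\ge1$ \cite[A.9.1]{TT}.

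\begin{lem}\label{lem:cross}
Let $P$ be a monomial of degree $k$, let $A_j=\bigoplus_{s\in I_j}B_s$ be finite direct sums, and put $I=\coprod I_j$. Then
\[P(A_1,\dots,A_l)=\bigoplus_{J\subseteq I}P_J\]
with objects $P_J$ of the assembly, and $P_J=0$ if $|J|>k$. For $I'\subseteq I$, the inclusion of the summands $B_s$, $s\in I'$, induces the inclusion of $\bigoplus_{J\subseteq I'}P_J$.
\end{lem}

\begin{proof}
Let $e_s$ be the idempotent on $P(A_1,\dots,A_l)$ induced by the projection which kills $B_s$. These idempotents commute. In the idempotent completion, let $P_J$ be the image of $\prod_{s\in J}(1-e_s)\prod_{s\notin J}e_s$. This gives the decomposition and the last assertion. Lemma~\ref{lem:filtration} gives a filtration of $P(A_1,\dots,A_l)$, respected by all $e_s$, whose quotients are monomials of degree $k$ in the $B_s$. On such a monomial $e_s$ acts as $0$ if $B_s$ occurs and as $1$ otherwise. So $P_J$ is an iterated extension of those monomials in which exactly the $B_s$ with $s\in J$ occur. The remaining assertions follow.
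\end{proof}

For an exact category $\cN$, let $C\cN$ be the category of bounded chain complexes in non-negative degrees and $g\cN$ the category of such graded objects. Let $C^q\cN\subseteq C\cN$ consist of the \emph{acyclic} complexes, those spliced together from short exact sequences of $\cN$. Let $B^q\cN$ be the category of graded objects equipped with two acyclic differentials. We write $\top,\bot\colon B^q\cN\to C^q\cN$ for the two projections, $\Delta$ for their common section, and $u\colon C\cN\to g\cN$ for the forgetful functor.

The Dold--Kan functor $\Gamma$, with $(\Gamma V)_d=\bigoplus_{[d]\twoheadrightarrow[p]}V_p$, embeds $C\cN$ into the simplicial objects of $\cN$. Its inverse is the normalised complex $N$, formed in $\cN^\natural$, with the convention that the differential comes from the face $d_0$. Let $\mathbf\Delta_0$ be the subcategory of the simplex category $\mathbf\Delta$ consisting of the maps which preserve $0$. It is generated by the degeneracies and all faces other than the zeroth. The restriction of $\Gamma V$ to $\mathbf\Delta_0$ depends only on $uV$, and the Dold--Kan decomposition identifies $\Fun(\mathbf\Delta_0^\op,\cN^\natural)$ with non-negatively graded objects of $\cN^\natural$.

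From now on we replace $C\cN$, $C^q\cN$ and $g\cN$ by their essential images in $\Fun(\mathbf\Delta^\op,\cN)$ and $\Fun(\mathbf\Delta_0^\op,\cN)$. These are closed under extensions. Then $u$ is restriction of diagrams, and $B^q\cN$ is the category of pairs of objects of $C^q\cN$ with the same restriction.

\begin{prop}\label{prop:assemblies}
Let $\cM$ be any assembly.

(a) The objectwise operations make $C\cM$, $g\cM$, $C^q\cM$ and $B^q\cM$ into assemblies, and $u$, $\top$, $\bot$ and $\Delta$ are morphisms of assemblies.

(b) If $V\in C\cM_n$ and $W\in C^q\cM_p$, then $V\otimes W$ is acyclic in $\cM_{n+p}^\natural$.
\end{prop}

\begin{proof}
(a) We must show that the subcategories are closed under the operations. By Lemma~\ref{lem:filtration}, applied to diagram categories, it suffices to consider $X=P(\Gamma V_1,\dots,\Gamma V_l)$ for a monomial $P$, say of degree $k$.

The degeneracies of $\Gamma V_j$ are inclusions of direct summands. By Lemma~\ref{lem:cross}, their joint cokernel $N_dX$ is the sum of those $P_J$ for which the set $J$ of surjections is not contained in the image of a single degeneracy. Hence $N_dX$ lies in $\cM$. Suppose all $V_j$ vanish above degree $e$. A surjection $\eta\colon[d]\to[p]$ with $p\le e$ has at most $e$ jumps, and it lies in the image of $s_i$ if $\eta(i)=\eta(i+1)$. As $|J|\le k$, we get $N_dX=0$ for $d>ke$. This treats $C\cM$. It also treats $g\cM$, since graded objects can be given the zero differential.

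Call a complex \emph{elementary} if it is of the form $Z\xrightarrow{1}Z$, in degrees $p$ and $p-1$. Canonical truncation filters every acyclic complex with elementary quotients. So, for $C^q\cM$, Lemma~\ref{lem:filtration} allows us to assume that all $V_j$ are elementary. For an elementary complex $V$, the object $(\Gamma V)_d$ is a sum of copies of $Z$ indexed by the monotone maps $\eta\colon[d]\to[p]$ whose image contains $\{1,\dots,p\}$. The rule $\eta\mapsto(0,\eta(0),\dots,\eta(d))$ defines an extra degeneracy $s_{-1}$ with augmentation $0$, and it is again an inclusion of summands. Applying $P$ gives an extra degeneracy of $X$. It induces a map $h$ on $NX$ with $dh+hd=1$ and $h^2=0$. Therefore $NX$ is split acyclic in the idempotent completion, and its cycles in degree $d$ are isomorphic to $N_dX/hN_{d-1}X$. This is the joint cokernel of $s_{-1},\dots,s_{d-1}$, hence a sum of objects $P_J$, and so it lies in $\cM$. Thus $C^q\cM$ is an assembly. The statements about $B^q\cM$ and the four functors follow.

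(b) We may assume that $W$ is elementary. Then the identity of $\Gamma W$ is simplicially null-homotopic, and hence so is the identity of $\Gamma V\otimes\Gamma W$.
\end{proof}

For idempotent complete categories, these are the assemblies used in \cite{KZ} and, in the case of vector bundles, in \cite{HKT}.

\begin{rem}
For idempotent complete categories, the second hypothesis of \cite{KZ} always holds. If $V\mono W$ has acyclic cokernel, the proof of Lemma~\ref{lem:filtration} filters the cokernel of $\Lambda^kV\to\Lambda^kW$ by the complexes $\Lambda^iV\otimes\Lambda^{k-i}(W/V)$ with $i<k$. These are acyclic by Proposition~\ref{prop:assemblies}. The mapping cylinder reduces an arbitrary quasi-isomorphism to this case. We will not need this.
\end{rem}

\section{The Comparison Theorem for Arbitrary Assemblies}\label{sec:comparison}

The aim of this section is to compute natural operations on higher $K$-groups by binary complexes. We begin by putting Grayson's isomorphism \cite{Gr12} in a form which involves only morphisms of assemblies.

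Let $\cN$ be an exact category and let $c\colon\cN\to g\cN$ be the inclusion in degree $0$, that is, the constant diagram functor. By the additivity theorem, taking cycles identifies $K(C^q\cN)$ with $\bigoplus_{i\ge0}K(\cN)$. The map $u$ to $K(g\cN)=\bigoplus_{i\ge0}K(\cN)$ sends the $i$th summand diagonally to the summands $i$ and $i+1$. Hence
\begin{equation}\label{eq:splitting}
u+c\colon K(C^q\cN)\times K(\cN)\longrightarrow K(g\cN)
\end{equation}
is an equivalence of infinite loop spaces. Form the homotopy fibre product
\[Q(\cN)=K(C^q\cN)\times_{K(g\cN)}K(C^q\cN).\]
It receives three maps: $b\colon K(B^q\cN)\to Q(\cN)$, given by $u\top=u\bot$; the diagonal $\delta=b\Delta$; and the map $\iota$ from $\Omega K(\cN)=*\times_{K(\cN)}*$ induced by $c$. By \eqref{eq:splitting}, $\delta+\iota$ is an equivalence $K(C^q\cN)\times\Omega K(\cN)\to Q(\cN)$. For $r\ge1$ we can therefore define a homomorphism
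\begin{equation}\label{eq:partial}
\partial\colon K_{r-1}(B^q\cN)\to K_r(\cN)\qquad\text{by}\qquad b(x)=\delta(\bot x)+\iota(\partial x).
\end{equation}
It is natural in $\cN$ and satisfies $\partial\Delta=0$.

Let $K_r^{\mathrm{Gr}}(\cN)$ be the quotient of $K_0((B^q)^r\cN)$ by the classes of multicomplexes whose two differentials agree in some direction. Grayson's theorem \cite[Corollary~7.4]{Gr12} says that the iterate $\partial^r$ induces an isomorphism
\begin{equation}\label{eq:Grayson}
K_r^{\mathrm{Gr}}(\cN)\cong K_r(\cN)
\end{equation}
for every exact category $\cN$. For the restriction to non-negative degrees, see \cite[Proposition~1.4]{HKT}.

Let us check that $\partial$ is, up to sign, the map used by Grayson and in \cite[Section~3]{KZ}. By naturality we may assume that $\cN$ is idempotent complete. We omit $\cN$ from the notation, write $B$ for all binary complexes, and write $qB$, $qC$ when quasi-isomorphisms are the weak equivalences. Grayson uses the fibre sequence of spectra
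\[K(B^q)/K(C^q)\to K(B)/K(C)\to K(qB)/K(qC),\]
whose middle term is contractible, and then applies $\top-\bot$ to get from the last term to $K(qC)\simeq K(\cN)$. Now $\top-\bot$ maps the whole sequence to $K(C^q)\to K(C)\to K(qC)$, and $u$ identifies $K(C)$ with $K(g)$. So his map is the lift of $\top-\bot\colon K(B^q)\to K(C^q)$ to the fibre $\Omega K(\cN)$ of $u$ which is given by the equality $u\top=u\bot$. This lift is $\pm\partial$. The sign is immaterial below, because maps on $K_r$ induced by pointed maps of spaces are additive for $r\ge1$.

\begin{defn}
A \emph{natural operation} is a natural transformation $\varphi\colon K(\cM_n)\to K(\cM_m)$, for fixed $n$ and $m$, between functors from the category of assemblies to the $\infty$-category of spaces.
\end{defn}

The zero objects of $\cM$ form a sub-assembly $\mathbf0$ with contractible $K$-theory, so every natural operation is canonically pointed. Grayson's operation $\lambda^k\colon K(\cM_n)\to K(\cM_{nk})$ is a natural operation, since it is given by a natural zigzag of maps in which the reversed arrow is an equivalence (\cite[Section~7]{Gr89}, \cite[Section~2]{KZ}). On $K_0$ it is the classical operation \cite[Section~8]{Gr89}, so that $\lambda^k[V]=[\Lambda^kV]$ and $\lambda^k(x+y)=\sum_i\lambda^i(x)\lambda^{k-i}(y)$.

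\begin{prop}\label{prop:natural}
Let $\varphi$ be a natural operation, let $r\ge1$, and let $x\in K_{r-1}(B^q\cM_n)$ satisfy $\bot x=0$. Then $\partial\varphi(x)=\varphi(\partial x)$. Consequently, two natural operations which agree on $K_0$ for all assemblies agree on all $K_r$.
\end{prop}

\begin{proof}
The space $Q(\cM_n)$ and the maps $b$ and $\iota$ are obtained from the following strictly commutative diagrams of assemblies by applying $K$ and taking homotopy fibre products:
\[\xymatrix{B^q\cM\ar[r]^\top\ar[d]_\bot&C^q\cM\ar[d]^u&&\mathbf0\ar[r]\ar[d]&\cM\ar[d]^c&\mathbf0\ar[l]\ar[d]\\
C^q\cM\ar[r]^u&g\cM&&C^q\cM\ar[r]^u&g\cM&C^q\cM\ar[l]_u}\]
Hence $\varphi$ induces a pointed map $Q(\cM_n)\to Q(\cM_m)$ which commutes with $b$ and $\iota$ up to homotopy. We have $\bot\varphi(x)=\varphi(\bot x)=0$. Using \eqref{eq:partial} twice, we get
\[\iota\partial\varphi(x)=b\varphi(x)=\varphi(bx)=\varphi(\iota\partial x)=\iota\varphi(\partial x).\]
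As $\iota$ is injective on homotopy groups, the formula follows. By \eqref{eq:Grayson}, $\partial$ is surjective. Since $\partial y=\partial(y-\Delta\bot y)$, it is surjective on the kernel of $\bot$. The last assertion now follows by induction on $r$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cM$ be any assembly, and let $n,r\ge0$ and $k\ge1$. The classical operation
\[\lambda^k\colon K_0((B^q)^r\cM_n)\to K_0((B^q)^r\cM_{nk})\]
descends to a map $K_r^{\mathrm{Gr}}(\cM_n)\to K_r^{\mathrm{Gr}}(\cM_{nk})$. Under \eqref{eq:Grayson}, this map is Grayson's operation $\lambda^k\colon K_r(\cM_n)\to K_r(\cM_{nk})$.
\end{thm}

\begin{proof}
Both assertions follow from $\partial^r\lambda^k=\lambda^k\partial^r$. So it suffices to show that $\partial\lambda^k(x)=\lambda^k(\partial x)$ for every assembly, every $r\ge1$ and every $x\in K_{r-1}(B^q\cM_n)$. Write $x=x'+\Delta y$ with $y=\bot x$. Then $\partial x=\partial x'$ and $\bot x'=0$. By Proposition~\ref{prop:natural} we are left to prove that $\partial\lambda^k(x)=\partial\lambda^k(x')$.

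If $r\ge2$, then $\lambda^k(x)=\lambda^k(x')+\Delta\lambda^k(y)$, and $\partial\Delta=0$. If $r=1$, there are the additional terms $\lambda^i(x')\cdot\Delta\lambda^{k-i}(y)$ with $0<i<k$. It therefore suffices to show that $\partial[Z\otimes\Delta W]=0$ for a binary acyclic complex $Z$ and an acyclic complex $W$. We argue as in \cite[Section~5]{HKT}. The naive filtration of $Z$ has quotients concentrated in a single degree, hence of the form $\Delta V$. It induces a filtration of $Z\otimes\Delta W$ with quotients $\Delta(V\otimes W)$, which are acyclic in the idempotent completion by Proposition~\ref{prop:assemblies}(b). So $\partial[Z\otimes\Delta W]$ vanishes in $K_1$ of the idempotent completion, and therefore it vanishes.
\end{proof}

\section{\texorpdfstring{$K$}{K}-Theory of Stacks as a Localisation}\label{sec:localisation}

We now turn to geometry. In this section we establish the universal property of $K$-theory on which the remaining results depend.

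Fix a separated Noetherian base scheme $S$, for instance $\operatorname{Spec}\ZZ$. A \emph{stack} is an \'etale sheaf of spaces on affine $S$-schemes, and products are taken over $S$. A stack is \emph{quasi-compact} if it receives an effective epimorphism from an affine scheme. Examples are quasi-compact schemes, quasi-compact algebraic stacks, and quotients $[Y/G]$ of quasi-compact schemes by group schemes. Questions of size are dealt with by passing to a larger universe.

Vector bundles and perfect complexes on a stack $X$ are defined by descent from affine schemes. Let $\Vect(X)$ and $\Perf(X)$ be the spaces of these objects and their isomorphisms. Let $K(X)$ be the $K$-theory space of the exact category of vector bundles, and $\Kp(X)$ that of the stable $\infty$-category of perfect complexes. Put $\Theta=[\mathbb{A}^1_S/\Gm]$.

Throughout, $\cC$ is a full subcategory of quasi-compact stacks which contains $\Theta$ and all $B\GL_n$, and which is closed under finite products and finite disjoint unions. For example, $\cC$ may consist of all quasi-compact stacks, of the algebraic ones, or of the smooth algebraic ones. \emph{Presheaf} means presheaf of spaces on $\cC$.

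\begin{defn}
A presheaf $F$ is \emph{$\Theta$-invariant} if $F(X\times B\Gm)\to F(X\times\Theta)$ is an equivalence for all $X\in\cC$. Let $L$ be the localisation of presheaves onto the $\Theta$-invariant ones, and call a map an \emph{$L$-equivalence} if $L$ inverts it. Two maps $A\to B$ are \emph{$\Theta$-homotopic} if they are the restrictions of a map $A\times\Theta\to B$ along the points $0,1\colon S\to\Theta$.
\end{defn}

A map $A\times\Theta\to B$ is the same as a natural map $A(X)\to B(X\times\Theta)$.

\begin{lem}\label{lem:L}
The class of $L$-equivalences is closed under colimits, retracts and finite products. Filtered colimits of $\Theta$-invariant presheaves are $\Theta$-invariant. Maps which are $\Theta$-homotopic become homotopic after applying $L$.
\end{lem}

\begin{proof}
Closure under colimits and retracts holds for any localisation. Every presheaf $A$ is a colimit of representables, so $A\times\Theta\to A\times B\Gm$ is an $L$-equivalence. It follows that $A\times-$ preserves $L$-equivalences, which gives closure under products. The second assertion holds because colimits of presheaves are computed objectwise. Finally, the points $0$ and $1$ have the same image in $B\Gm$, so the two maps $A\to A\times\Theta$ agree after applying $L$.
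\end{proof}

We use the Rees construction, see \cite{Mo}. For quasi-compact $X$, a vector bundle on $X\times\Theta$ is a vector bundle on $X$ with a finite $\ZZ$-indexed filtration by subbundles. A perfect complex on $X\times\Theta$ is a sequence $\dots\to E_i\to E_{i+1}\to\dots$ of perfect complexes on $X$ which is zero for $i\ll0$ and constant for $i\gg0$. Objects on $X\times B\Gm$ are finitely supported graded objects. These descriptions follow from the affine case by descent, and quasi-compactness gives the finiteness. Restriction along $1$ takes the underlying object, and restriction along $0$ takes the sum of the graded pieces.

\begin{lem}\label{lem:invariant}
The presheaves $F=K$ and $F=\Kp$ are $\Theta$-invariant, and $\pi_rF(X\times B\Gm)=\pi_rF(X)\otimes\ZZ[x^{\pm1}]$.
\end{lem}

\begin{proof}
Pullback along $\Theta\to B\Gm$ sends a graded object to the split filtered object, and taking the associated graded object is a left inverse. By the additivity theorem it is also a right inverse on the $K$-theory of filtrations supported in a fixed finite interval. Both assertions follow because $K$-theory commutes with finite products and filtered colimits.
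\end{proof}

Direct sum makes $\Vect$ and $\Perf$ presheaves of $E_\infty$-monoids. For such a presheaf $M$, let $M^\gp$ be its objectwise group completion. It is the cofibre of the diagonal $M\to M\times M$ in $E_\infty$-monoids. Indeed, this cofibre is grouplike because $(a,b)+(b,a)$ is diagonal, so it does not change when $M$ is group completed. Hence
\begin{equation}\label{eq:bar}
M^\gp=|\Br_\bullet M|,\qquad \Br_pM=M^2\times M^p,
\end{equation}
where $\Br_\bullet M$ is the bar construction of the diagonal action of $M$ on $M^2$. By Lemma~\ref{lem:L}, a map of $E_\infty$-monoids which is an $L$-equivalence therefore induces an $L$-equivalence of group completions.

\begin{thm}\label{thm:localisation}
The canonical maps induce equivalences
\[L(\Vect^\gp)\simeq K\qquad\text{and}\qquad L(\Perf)\simeq\Kp.\]
In particular, for every $\Theta$-invariant presheaf $F$ and every $m\ge1$, restriction is an equivalence
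\[\Map((\Kp)^m,F)\xrightarrow{\ \simeq\ }\Map(\Perf^m,F).\]
\end{thm}

\begin{proof}
Let $(M,\mathcal K)$ be $(\Vect,K)$ or $(\Perf,\Kp)$. We first show that $M^\gp\to\mathcal K$ is an $L$-equivalence. Let $\sS_p$ be the presheaf of flags $E_1\mono\dots\mono E_p$ in Waldhausen's construction, where all maps are allowed in the case of perfect complexes. Consider the map of $E_\infty$-monoids
\[\sigma\colon M\times\sS_p\to\sS_{p+1},\qquad (E,E'_\bullet)\mapsto(E\mono E\oplus E'_1\mono\dots\mono E\oplus E'_p).\]
It has the left inverse $\rho(E_\bullet)=(E_1,E_\bullet/E_1)$. Equipping each $E_j$ with the two-step filtration $E_1\mono E_j$ turns a flag on $X$ into a flag on $X\times\Theta$. This is a $\Theta$-homotopy between $\sigma\rho$ and the identity. So $\sigma$ is an $L$-equivalence, and hence so is $\sigma^\gp$.

We now work in connective spectra. The face $d_0$ is a simplicial map $\sS_{\bullet+1}^\gp\to\sS_\bullet^\gp$ from the path object, and $s_0$ splits it in each degree. Its fibre $\Phi_\bullet$ is therefore degreewise connective, and $\Phi_0=M^\gp$. The realisation of the path object is contractible. Also $|\sS_\bullet^\gp|=|\sS_\bullet|$, because $|\sS_\bullet|$ is connected. Thus $|\Phi_\bullet|=\Omega|\sS_\bullet|=\mathcal K$, and this realisation can be computed on underlying spaces. Under the splitting $\sS_{p+1}^\gp=\Phi_p\times\sS_p^\gp$, the map $\sigma^\gp$ is the product of the degeneracy $\Phi_0\to\Phi_p$ with the identity. So this degeneracy is a retract of an $L$-equivalence. Passing to realisations shows that $M^\gp=\Phi_0\to\mathcal K$ is an $L$-equivalence.

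Next let $M=\Perf$. The filtration $E\to0$ of the zero complex has graded pieces $E$ and $E[1]$. So the map $E\mapsto E\oplus E[1]$ is $\Theta$-homotopic to zero. It follows that the shear map $(E',E)\mapsto(E'\oplus E,E)$ of $M^2$ is an $L$-equivalence, with inverse $(E',E)\mapsto(E'\oplus E[1],E)$. The shear map takes the action of $M$ on the second factor to the diagonal action. It thus induces an $L$-equivalence between the realisations of the two bar constructions, and this is the map $M\to M^\gp$.

Lemmas~\ref{lem:invariant} and~\ref{lem:L} finish the proof.
\end{proof}

\section{Operations Are Determined by \texorpdfstring{$K_0$}{K0}}\label{sec:operations}

In this section we determine the maps out of $K^m$ and $(\Kp)^m$. Let $F$ be $K$ or $\Kp$ and write $F_r=\pi_rF$. Let $R_n$ be the ring of symmetric Laurent polynomials in $n$ variables over $\ZZ$. It is generated by the elementary symmetric polynomials $e_1,\dots,e_n$ and by $e_n^{-1}$. Sending $e_i$ to the $i$th exterior power of the tautological bundle defines a ring homomorphism $R_n\to K_0(B\GL_n)$.

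\begin{lem}\label{lem:BG}
Let $G=\GL_{n_1}\times\dots\times\GL_{n_l}$ and $R_G=R_{n_1}\otimes\dots\otimes R_{n_l}$. Then multiplication $\theta\colon R_G\otimes F_r(S)\to F_r(BG)$ is an isomorphism, and restriction to the diagonal torus $T$ is injective on $F_r(BG)$.
\end{lem}

\begin{proof}
Let $Y\to BG$ be the stack of full flags in the tautological bundles. Taking graded pieces defines a map $Y\to BT$ with a section. As in the proof of Theorem~\ref{thm:localisation}, filtering a flag by itself gives a $\Theta$-homotopy between the composite $Y\to BT\to Y$ and the identity. Lemmas~\ref{lem:L} and~\ref{lem:invariant}, applied to the category of all quasi-compact stacks, give
\[F_r(Y)\cong F_r(BT)\cong R_T\otimes F_r(S),\]
where $R_T$ is the ring of all Laurent polynomials.

The projective bundle theorem says that, for a bundle $E$ of rank $n$, the powers $\mathcal O(i)$ with $0\le i<n$ identify $F_r(\mathbb P(E))$ with $n$ copies of $F_r$ of the base. It holds for equivariant vector bundles by \cite[Theorem~3.1]{Th} and for perfect complexes on algebraic stacks by \cite[Section~6]{BS}. The map $Y\to BG$ is an iterated projective bundle. So $F_r(Y)$ is a direct sum of copies of $F_r(BG)$, indexed by the monomials $x_1^{i_1}\cdots x_n^{i_n}$ with $0\le i_j\le n-j$, one for each factor $\GL_n$ of $G$. The same monomials index a basis of $R_T$ over $R_G$. Hence a direct sum of copies of $\theta$ is an isomorphism, and both assertions follow.
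\end{proof}

We write $\Nat$ for the set of natural transformations between presheaves of sets on $\cC$.

\begin{thm}\label{thm:vect}
Let $F$ be $K$ or $\Kp$. For all $m\ge1$ and $r\ge0$, the map
\[\pi_r\Map(K^m,F)\longrightarrow\Nat(K_0^m,F_r)\]
is bijective. For $m=1$, evaluation on the difference of the two tautological bundles over $B\GL_a\times B\GL_b$ identifies both sides with the group of families $f_{a,b}\in R_a\otimes R_b\otimes F_r(S)$, $a,b\ge0$, such that
\[f_{a+1,b+1}(x_1,\dots,x_a,t;\,y_1,\dots,y_b,t)=f_{a,b}(x_1,\dots,x_a;\,y_1,\dots,y_b).\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:localisation} and \eqref{eq:bar}, the space $\Map(K^m,F)$ is the totalisation of
\[Z^\bullet=\Map((\Br_\bullet\Vect)^m,F).\]
A vector bundle on a quasi-compact stack has bounded rank. So $\Vect$ is the filtered colimit of the representable presheaves $\coprod_{n\le N}B\GL_n$. As $F$ takes finite disjoint unions to products, the Yoneda lemma gives
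\begin{equation}\label{eq:Yoneda}
\pi_r\Map(\Vect^l,F)=\prod_{n_1,\dots,n_l}F_r(B\GL_{n_1}\times\dots\times B\GL_{n_l})=\Nat(\pi_0\Vect^l,F_r).
\end{equation}
Lemma~\ref{lem:BG} computes these groups and shows that the structure maps of $Z^\bullet$ can be computed on tori. There a direct sum of bundles corresponds to a concatenation of lists of variables. Thus $\pi_rZ^\bullet$ is the cosimplicial group $C_m^\bullet(F_r(S))$ of Appendix~\ref{app}. By Proposition~\ref{prop:vanishing}, it has no cohomology in positive degrees. Now $Z^\bullet$ underlies a cosimplicial connective spectrum. Induction up its Postnikov tower, which is the degenerate case of the Bousfield--Kan spectral sequence, gives
\[\pi_r\Map(K^m,F)=H^0(\pi_rZ^\bullet).\]

The presheaf $\pi_0(\Vect^\gp)^m$ is the coequaliser of the two face maps from $\pi_0(\Br_1\Vect)^m$ to $\pi_0(\Br_0\Vect)^m$. By \eqref{eq:Yoneda}, the group $H^0(\pi_rZ^\bullet)$ is therefore $\Nat(\pi_0(\Vect^\gp)^m,F_r)$. So the composite
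\[\pi_r\Map(K^m,F)\to\Nat(K_0^m,F_r)\to\Nat(\pi_0(\Vect^\gp)^m,F_r)\]
is bijective. The second map is injective because $\pi_0\Vect^\gp\to K_0$ is surjective. Hence both maps are bijective.

For $m=1$, the group $H^0$ consists of the families with $f(xv;yv)=f(x;y)$ for all lists of variables $v$. It suffices to impose this for lists of length one.
\end{proof}

\begin{rem}
The operation $\lambda^k$ corresponds to the coefficient of $z^k$ in $\prod_i(1+x_iz)/\prod_j(1+y_jz)$. In general the $f_{a,b}$ are supersymmetric Laurent polynomials. With integer coefficients, these form the supercharacter ring of $\GL(a|b)$ \cite{SV}, and the maps which remove $t$ are the Duflo--Serganova homomorphisms of \cite{HR}.
\end{rem}

For perfect complexes, Theorem~\ref{thm:localisation} already says that an operation is the same thing as its restriction to objects. We now relate this to $K_0$.

\begin{thm}\label{thm:perf}
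Let $\cC$ be the category of all quasi-compact stacks and let $m\ge1$.

(a) Every natural transformation $(\Kp_0)^m\to\Kp_0$ is induced by a map $(\Kp)^m\to\Kp$.

(b) Two such lifts induce the same map $[Z,\Kp(X)]^m\to[Z,\Kp(X)]$ for every $X\in\cC$ and every finite CW complex $Z$. In particular they agree on all higher $K$-groups.

(c) Two maps $(\Kp)^m\to\Kp$ of presheaves on all stacks which agree on $\Kp_0$ have homotopic restrictions to $\cC$.
\end{thm}

\begin{proof}
Let $U_n\subseteq\Perf$ be the substack of complexes whose cohomology at every field-valued point lies in degrees $[-n,n]$ and has total dimension at most $n$. Zariski locally, these are exactly the complexes of free modules in degrees $[-n,n]$ of total rank at most $n$. The latter are parametrised by a finite union of affine schemes, so $U_n$ is quasi-compact. Every perfect complex on a quasi-compact stack lies in some $U_n$. Hence $\Perf^m=\operatorname{colim}_nU_n^m$ as presheaves on $\cC$.

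(a) By Theorem~\ref{thm:localisation} and the Milnor sequence, the composite
\[\pi_0\Map((\Kp)^m,\Kp)\to\Nat((\Kp_0)^m,\Kp_0)\to\textstyle\lim_n\Kp_0(U_n^m)\]
is surjective. The second map is injective, since every element of $\Kp_0(X)$ is the class of a complex. So the first map is surjective.

(b) By Lemma~\ref{lem:L} and Theorem~\ref{thm:localisation}, $(\Kp)^m$ is the objectwise colimit of the presheaves $L(U_n^m)$. A map $Z\to\Kp(X)^m$ therefore factors through some $L(U_n^m)(X)$. The restriction of a lift to $L(U_n^m)$ is classified by an element of $\Kp_0(U_n^m)$, namely its value on the tautological classes. This element is the same for both lifts. For the last assertion take $Z=S^r$.

(c) On all stacks, $\Perf^m$ is representable. So the restrictions of the two maps to $\Perf^m$ are classified by their values on the tautological classes in $\Kp_0(\Perf^m)$, and they are homotopic. Now restrict to $\cC$ and apply Theorem~\ref{thm:localisation}.
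\end{proof}

The lifts in (a) form, up to homotopy, a torsor under $\lim^1_n\Kp_1(U_n^m)$. We do not know whether this group vanishes.

\section{The \texorpdfstring{$\lambda$}{lambda}-Ring Axioms and Comparison on Stacks}\label{sec:lambda}

We finally apply these results to exterior powers. Grayson's construction, in the form with groupoids given in \cite[Section~2]{KZ}, uses only tensor products and exterior powers of subbundles. These commute coherently with pullback, so it defines a map of presheaves $\lambda^k\colon K\to K$.

For perfect complexes we use derived functors. For a commutative ring $R$, a functor of degree at most $d$ from finitely generated projective $R$-modules to a stable $\infty$-category extends uniquely to a $d$-excisive functor on perfect complexes. More precisely, restriction is an equivalence of functor categories \cite[Section~2.3]{BGMN}, and the same holds in several variables. Let $\Phi$ be a strict polynomial functor over $\ZZ$ in $m$ variables. By uniqueness, its extensions to perfect complexes commute coherently with base change, and so define a map $\Perf^m\to\Perf$. For the same reason, extension respects tensor products and composition, and it takes short exact sequences of functors to cofibre sequences.

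By Theorem~\ref{thm:localisation}, the composite $\Perf^m\to\Perf\to\Kp$ extends uniquely to a map $\langle\Phi\rangle\colon(\Kp)^m\to\Kp$. We put $\lambda^k=\langle\Lambda^k\rangle$.

\begin{thm}\label{thm:lambda}
With these operations, $K$ and $\Kp$ are $\lambda$-ring objects in the homotopy category of presheaves. In particular, for $F=K$ or $F=\Kp$, every quasi-compact stack $X$ and every $r\ge1$, the square-zero extension $F_0(X)\oplus F_r(X)$ is a $\lambda$-ring. Moreover, the Adams operations are endomorphisms of the graded ring $F_*(X)$.
\end{thm}

\begin{proof}
Each axiom asserts that two maps $F^m\to F$ are homotopic. Let $F=K$. By the proof of Theorem~\ref{thm:vect} and by Lemma~\ref{lem:BG}, it suffices to check the axioms on virtual characters of split tori. There they hold, since such a class is a difference of sums of line bundles.

Let $F=\Kp$. By Theorem~\ref{thm:localisation}, identities can be checked after restriction to $\Perf^m$. It follows that $\langle\Phi\rangle$ is additive on short exact sequences and multiplicative on tensor products, and that $\langle\Lambda^k\circ\Phi\rangle=\lambda^k\circ\langle\Phi\rangle$. The formula for $\lambda^k(x+y)$ now follows from
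\[\Lambda^k(V\oplus W)\cong\bigoplus_i\Lambda^iV\otimes\Lambda^{k-i}W,\]
and clearly $\lambda^k(1)=0$ for $k\ge2$. By \cite[Theorem~8.5]{HKT}, the Grothendieck ring of strict polynomial functors over $\ZZ$ in one variable is the ring of symmetric functions, with $\Lambda^i$ corresponding to $e_i$. So $\langle\Phi\rangle$ is the polynomial in the $\lambda^i$ prescribed by the character of $\Phi$. Taking $\Phi=\Lambda^k\circ\Lambda^l$ gives the composition axiom. By the Cauchy formula \cite[Theorem~III.2.4]{ABW}, $\Lambda^k(V\otimes W)$ has a natural filtration with quotients $\Phi_\mu(V)\otimes\Psi_\mu(W)$, where $\Phi_\mu$ and $\Psi_\mu$ are Schur and Weyl functors. Hence $\lambda^k(xy)$ is a polynomial in the $\lambda^i(x)$ and $\lambda^j(y)$. Comparing characters shows that it is the universal polynomial of the product axiom.

Consequently $[Z,F(X)]$ is a $\lambda$-ring, naturally in the space $Z$. For $Z=S^r$ this ring is $F_0(X)\oplus F_r(X)$. For $r,s\ge1$, the group $F_{r+s}(X)$ embeds into $[S^r\times S^s,F(X)]$, and there the graded product of $x\in F_r(X)$ and $y\in F_s(X)$ becomes the product of the pullbacks of $x$ and $y$. The Adams operations of a $\lambda$-ring are ring homomorphisms, so the last assertion follows.
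\end{proof}

For $F=K$ and $X=[Y/G]$, this gives a new proof of K\"ock's conjecture \cite[Theorem~5.1]{KZ}, at the level of spaces. For $F=\Kp$, it gives the $\lambda$-ring axioms without the smoothness and resolution hypotheses of \cite{JP}.

\begin{cor}\label{cor:comparison}
Let $k\ge1$.

(a) Up to homotopy, Grayson's operation is the only map $K\to K$ which induces $\lambda^k$ on $K_0$. For every quasi-compact stack $X$, it induces on $K_r(X)$ the operation defined by binary complexes.

(b) The operation on $\Kp$ obtained from \cite[Theorem~1.1]{BGMN} is $\langle\Lambda^k\rangle$, and the following square of presheaves commutes up to homotopy:
\[\xymatrix@C=5em{K\ar[r]^{\text{Grayson}}\ar[d]&K\ar[d]\\ \Kp\ar[r]^{\text{BGMN}}&\Kp}\]
\end{cor}

\begin{proof}
Part (a) follows from Theorems~\ref{thm:vect} and~\ref{thm:main}.

For (b), the derived functor $\Lambda^k$ is $k$-excisive on the perfect complexes of any stack, since this can be checked on affine schemes. By \cite[Theorem~1.1]{BGMN}, $K$-theory is functorial in polynomial functors, compatibly with the map from the space of objects. The resulting operation on $\Kp$ therefore restricts to $\Lambda^k$ on $\Perf$. By Theorem~\ref{thm:localisation} it is $\langle\Lambda^k\rangle$. By Theorem~\ref{thm:vect} with $F=\Kp$, it suffices to check that the square commutes on $K_0$. It does so on classes of vector bundles. For both operations, $\sum_k\lambda^kz^k$ takes sums to products, so the square commutes on differences of such classes as well.
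\end{proof}

\appendix

\section{A Complex of Symmetric Laurent Polynomials}\label{app}

This appendix proves the vanishing statement used for Theorem~\ref{thm:vect}. For an abelian group $A$, put
\[C^p(A)=\prod_{a,b,n_1,\dots,n_p\ge0}R_a\otimes R_b\otimes R_{n_1}\otimes\dots\otimes R_{n_p}\otimes A.\]
We write an element as $f(x,y;v_1,\dots,v_p)$, where $x$, $y$ and the $v_i$ are lists of variables of arbitrary lengths $a$, $b$ and $n_i$. Concatenation of lists is written as juxtaposition. The codegeneracies insert an empty list. The cofaces are
\[(d^if)(x,y;v_1,\dots,v_{p+1})=\begin{cases}f(xv_1,yv_1;v_2,\dots,v_{p+1})&i=0,\\ f(x,y;v_1,\dots,v_iv_{i+1},\dots,v_{p+1})&1\le i\le p,\\ f(x,y;v_1,\dots,v_p)&i=p+1.\end{cases}\]
Using $m$ independent sets of lists gives an $m$-fold cosimplicial group in the same way. Let $C_m^\bullet(A)$ be its diagonal.

\begin{prop}\label{prop:vanishing}
We have $H^s(C_m^\bullet(A))=0$ for all $s>0$.
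\end{prop}

\begin{proof}
\emph{Step 1: reduction to finite complexes.} The normalised complex of $C^\bullet(A)$ is the product over the indices with all $n_i\ge1$. Define the \emph{size} of an index to be $(\mu,\nu)=(a+\sum n_i,\,b+\sum n_i)$. The value of $d^if$ at such an index involves $f$ at an index of the same size if $i\le p$, and of strictly smaller size if $i=p+1$. So the elements which vanish whenever $\mu+\nu<t$ form a subcomplex, and these subcomplexes form a complete decreasing filtration. Its quotients are finite sums of complexes $D_{\mu,\nu}\otimes A$. Here $D_{\mu,\nu}^p$ is the sum of the groups $R_a\otimes R_b\otimes R_{n_1}\otimes\dots\otimes R_{n_p}$ of size $(\mu,\nu)$ with all $n_i\ge1$, and the differential is $\sum_{i=0}^p(-1)^id^i$.

For general $m$, the Eilenberg--Zilber theorem allows us to use the total complex of the $m$-fold normalisation. Filtering by total size, we get as quotients finite sums of complexes
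\[D_{\mu_1,\nu_1}\otimes\dots\otimes D_{\mu_m,\nu_m}\otimes A.\]
We show below that $D=D_{\mu,\nu}$ has cohomology only in degree $0$. Being a bounded complex of free abelian groups, it is then homotopy equivalent to a free abelian group in degree $0$. So all quotients of the filtration have cohomology only in degree $0$. The same then holds for the quotient of the whole complex by each step of the filtration, and the transition maps on $H^0$ are surjective. The Milnor sequence gives the proposition.

\emph{Step 2: reduction to polynomials over a field.} Let $D^+\subseteq D$ be the subcomplex of polynomials. Multiplication by the product of all variables in $x$ and $y$ and the squares of all variables in the $v_i$ is an automorphism $\tau$ of the complex $D$. Since $D$ is the increasing union of the $\tau^{-N}D^+$, it suffices to treat $D^+$. This complex is graded by polynomial degree, and each graded part is a bounded complex of finitely generated free abelian groups. So it suffices to show that $D^+\otimes\kappa$ has cohomology only in degree $0$ for every field $\kappa$.

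\emph{Step 3: a regular sequence.} The graded dual of $\bigoplus_n\kappa[x_1,\dots,x_n]^{\Sigma_n}$ is the polynomial ring $H=\kappa[t_0,t_1,\dots]$. The monomial $t_{i_1}\cdots t_{i_n}$ extracts the coefficient of $x_1^{i_1}\cdots x_n^{i_n}$, and multiplication is dual to splitting a list in two. The dual of $d^0$ makes
\[M=H\otimes H=\kappa[\alpha_0,\alpha_1,\dots,\beta_0,\beta_1,\dots]\]
an $H$-module, on which $t_w$ acts by $c_w=\sum_{i+j=w}\alpha_i\beta_j$. Hence the graded dual of $\bigoplus_{\mu,\nu}D^+_{\mu,\nu}\otimes\kappa$ is the normalised bar complex computing $\operatorname{Tor}^H_*(M,\kappa)$, where all $t_w$ act on $\kappa$ as zero.

It remains to see that $c_0,c_1,\dots$ is a regular sequence in $M$, since the Koszul complex then shows that the higher Tor groups vanish. The equations $c_0=\dots=c_w=0$ say that $(\sum\alpha_iz^i)(\sum\beta_jz^j)$ is divisible by $z^{w+1}$. Their zero set in $\operatorname{Spec}\kappa[\alpha_0,\dots,\alpha_w,\beta_0,\dots,\beta_w]$ is thus the union of the linear subspaces
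\[\alpha_0=\dots=\alpha_{i-1}=\beta_0=\dots=\beta_{w-i}=0,\qquad 0\le i\le w+1.\]
Each has codimension $w+1$. So the homogeneous elements $c_0,\dots,c_w$ form a regular sequence in this polynomial ring, and hence in $M$.
\end{proof}

\end{document}
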